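\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb}
\newcommand{\mcl}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\epsilon}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ac}{D^{\mathrm{ac}}}
\newcommand{\arnd}{D^{\mathrm{ar}}}

\title{Metric gluing of Liouville quantum gravity surfaces\\ along arbitrarily coupled SLE curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwynne and Miller (for $\gamma=\sqrt{8/3}$) and Hughes and Miller (for $\gamma\in(0,2)$) proved that a $\gamma$-Liouville quantum gravity (LQG) surface cut by an independent SLE$_{\gamma^2}$-type curve is the metric gluing of the pieces.

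We remove the independence assumption, the relation between the two parameters, and the restriction to the subcritical phase. The gluing theorem holds for every subcritical, critical, or supercritical LQG metric, every $\kappa\in(0,4]$, and every coupling of the field with the SLE$_\kappa$-type curve. For example, the curve can be a flow line or a level line of the field which defines the metric. In the same generality, every path of finite LQG length spends zero length on the curve. Both statements follow from a deterministic gluing theorem, one of whose hypotheses concerns only the metric and the other only the curve.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

A \emph{Liouville quantum gravity (LQG) metric} is a random metric $D_h$ on a planar domain. Formally, it is obtained by weighting Euclidean lengths by $e^{\xi h}$, where $\xi>0$ and $h$ is a variant of the Gaussian free field (GFF). Suppose that we cut the domain along a simple curve $\eta$ and give each piece its internal metric. The \emph{metric gluing} of the pieces measures distances using only those paths which meet $\eta$ finitely many times. If $\eta$ is fractal, it is not clear that this recovers $D_h$. Short paths could spend a positive part of their length on $\eta$, and the two sides of $\eta$ need not have any common boundary point at finite distance from both.

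Gwynne and Miller~\cite[Theorem 1.5]{gm-gluing} proved that gluing does recover $D_h$ when $h$ is a $\sqrt{8/3}$-LQG quantum wedge and $\eta$ is an independent SLE$_{8/3}$-type curve. This is the situation in which $\eta$ is a conformal welding interface~\cite{zipper,wedges}. Hughes and Miller~\cite{hm} extended the theorem to $\gamma$-LQG with $\gamma\in(0,2)$, cut by an independent SLE$_{\gamma^2}$-type curve. Both proofs use conformal welding to estimate distances near $\eta$, and they use independence to show that a geodesic is rarely close to $\eta$.

The purpose of this paper is to show that neither input is needed. Metric gluing turns out to behave like conformal removability, in that it follows from an almost sure property of the curve alone. We describe a class of \emph{regular} metrics which a.s.\ contains $D_h$, for each $\xi>0$. We then prove that for $\kappa\in(0,4]$, almost every SLE$_\kappa$ curve is a valid gluing interface for all regular metrics simultaneously. Hence the joint law of the field and the curve is irrelevant.

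\subsection{Background on SLE and LQG}\label{sec-background}

\subsubsection{Schramm-Loewner evolution}

Throughout, $\kappa\in(0,4]$. For $\rho^L,\rho^R>-2$, chordal SLE$_\kappa(\rho^L;\rho^R)$ from $0$ to $\infty$ in $\BB H$, with force points at $0^-$ and $0^+$, is a simple transient curve which may touch $\BB R$~\cite{rs,ig1,wang-wu}. Ordinary SLE$_\kappa$ is the case $\rho^L=\rho^R=0$, and it meets $\BB R$ only at $0$. We use three estimates for an ordinary SLE$_\kappa$ curve $\zeta$. Here $\alpha=8/\kappa-1$ and the constants depend only on $\kappa$:
\begin{align}
\BB P[\zeta\cap B_{\ep|w|}(w)\neq\emptyset]&\le C\ep^{1-\kappa/8} && (w\in\ol{\BB H}\setminus\{0\},\ \ep>0), \label{eqn-upper}\\
\BB P[\zeta\cap B_{(\im w)/100}(w)\neq\emptyset]&\ge c(\sin\arg w)^{\alpha} && (w\in\BB H), \label{eqn-lower}\\
\BB P[\zeta\text{ visits }B_{\ep R}(0)\text{ after leaving }B_R(0)]&\le C\ep^{\alpha} && (R,\ep>0). \label{eqn-return}
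\end{align}
See~\cite[Theorem 1.1]{rz}, \cite[Proposition 4]{beffara}, and~\cite[Theorem 1.1]{fl}, respectively.

\subsubsection{Liouville quantum gravity metrics}

The LQG metric with parameter $\xi>0$ was constructed and shown to be unique in~\cite{dddf,dfgps,gm-unique,dg-tight,pfeffer,dg-unique}. There is a critical value $\xi_c$. The range $\xi<\xi_c$ corresponds to $\gamma\in(0,2)$, and $\xi=\xi_c$ corresponds to $\gamma=2$. In the \emph{supercritical} range $\xi>\xi_c$ there is a dense set of points at infinite distance from all other points. For every $\xi>0$, the following hold when $h$ is a whole-plane GFF plus a continuous function.
\begin{enumerate}
\item[I.] Almost surely, $D_h$ is a lower semicontinuous length metric with values in $[0,\infty]$, and $D_h$-convergence implies Euclidean convergence.
\item[II.] For each deterministic open set $V$, the internal metric of $D_h$ on $V$ is determined by $h|_V$.
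\item[III.] Adding a continuous function $f$ to $h$ multiplies the length element by $e^{\xi f}$.
\item[IV.] For fixed $z\in\BB C$ and $r>0$, a.s.\ $D_h(r\cdot+z,r\cdot+z)=D_{h(r\cdot+z)+Q\log r}$, where $Q=Q(\xi)$.
\item[V.] The distances across and around a fixed Euclidean annulus are a.s.\ positive and finite.
\end{enumerate}

We say that a random distribution $h$ on $\BB H$ is of \emph{GFF type} if, for each open $V$ with compact closure in $\BB H$, the law of $h|_V$ is absolutely continuous with respect to the law of the restriction to $V$ of a whole-plane GFF plus a (possibly random) continuous function. Properties II and III then define the internal metrics on such sets $V$, and so a length metric $D_h$ on $\BB H$. Examples are GFFs with Dirichlet or free boundary conditions, and the standard embeddings of the quantum wedges and beads considered in~\cite{gm-gluing,hm}.

\subsection{Metric gluing for arbitrary couplings}

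\begin{thm}\label{thm-main}
Let $\xi>0$, $\kappa\in(0,4]$, and $\rho^L,\rho^R>-2$. Let $h$ be a field of GFF type on $\BB H$ and let $\eta$ be a chordal SLE$_\kappa(\rho^L;\rho^R)$ from $0$ to $\infty$, coupled with $h$ in any way. Almost surely, the following are true.
\begin{enumerate}
\item For all $y,y'\in\BB H\setminus\eta$,
\begin{equation}\label{eqn-main}
D_h(y,y')=\inf\{\len(P;D_h): P\text{ is a path from $y$ to $y'$ in $\BB H$ and $P\cap\eta$ is finite}\}.
\end{equation}
Consequently, if we complete each component of $\BB H\setminus\eta$ in its internal metric and glue these spaces by the natural identification, then the quotient metric agrees with $D_h$.
\item If $P$ is any path in $\BB H$ of finite $D_h$-length, parameterized by $D_h$-length, then $P^{-1}(\eta)$ has Lebesgue measure zero.
\item If $\xi<\xi_c$ and $\kappa<4$, then the internal metric of each component $V$ of $\BB H\setminus\eta$ extends continuously to $\partial V\cap\BB H$. In particular, the glued space contains all of $(\BB H,D_h)$.
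\end{enumerate}
\end{thm}

The quotient is defined in Section~\ref{sec-basic-metric}. If an internal metric extends continuously to a metric on part of the boundary, then that part lies in the completion. Thus the gluing identities of~\cite[Theorem 1.5]{gm-gluing} and of the main theorem of~\cite{hm} are the case where $\gamma<2$, $\kappa=\gamma^2$, $h$ is a quantum wedge (or bead) of weight $\rho^L+\rho^R+4$, and $\eta$ is independent of $h$.

At the other extreme, let $h$ be a GFF with piecewise constant boundary data, and let $\eta$ be an SLE$_\kappa(\rho^L;\rho^R)$ flow line~\cite{ig1} or level line~\cite{ss,wang-wu} of $h$. Then $\eta$ is a function of $h$, and Theorem~\ref{thm-main} still applies.

Assertions 1 and 2 of Theorem~\ref{thm-main} follow from the next result, in which no statement involves a joint law. Regular metrics and regular interfaces are deterministic notions, defined in Section~\ref{sec-regular}.

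\begin{thm}\label{thm-split}
Let $h$ and $\eta$ be as in Theorem~\ref{thm-main}.
\begin{enumerate}
\item[(a)] Almost surely, $D_h$ is a regular metric on $\BB H$.
\item[(b)] Almost surely, $\eta\cap\BB H$ is a regular interface in $\BB H$.
\item[(c)] Let $D$ be a regular metric on a domain $U$ and let $K$ be a regular interface in $U$. Then assertions 1 and 2 of Theorem~\ref{thm-main} hold with $(U,D,K)$ in place of $(\BB H,D_h,\eta)$.
\end{enumerate}
\end{thm}

We make no claim about continuous boundary extension when $\kappa=4$ or $\xi\ge\xi_c$, and we do not treat non-simple curves. The identity~\eqref{eqn-main} cannot hold for all $\kappa\in(4,8)$, since for $\kappa$ close to $8$ the trace contains a Sierpi\'nski carpet~\cite{lz}.

\subsection{Basic notation}

We write $B_r(z)$ for the open Euclidean disk and $A(z;r,R)=\{w: r<|w-z|<R\}$. Distances to sets are Euclidean unless we say otherwise. A \emph{loop around $z$} is a closed curve with non-zero winding number about $z$. A path $P$ makes \emph{four crossings} of $A(z;r,R)$ if there are times $t_1<\dots<t_5$ such that $|P(t_i)-z|\ge R$ for odd $i$ and $|P(t_i)-z|\le r$ for even $i$. Constants $c,C$ may change from line to line.

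\subsection{Outline}

In Section~\ref{sec-prelim} we define regularity and prove Theorem~\ref{thm-split}(a). For both the metric and the curve, regularity asks for a \emph{hereditary} family of good annuli: every point of a good annulus is surrounded by good annuli at a definite fraction of the smaller scales. For the metric this fraction can be taken close to $1$. So there are many annuli which are good for both, however the two objects are coupled. The families are built by a recursion like the one used for fractal percolation~\cite{ccd}.

Section~\ref{sec-sle} proves Theorem~\ref{thm-split}(b). An SLE curve can return to an annulus many times, so we first bound the total number of crossings of a sequence of concentric annuli. To do this we keep track of the number of crossings which the past forces on the future, an idea used for a single annulus in~\cite{ks,werness}.

Section~\ref{sec-gluing} proves Theorem~\ref{thm-split}(c). Miller and Qian~\cite{mq} distinguished LQG geodesics from SLE curves by counting crossings of annuli. We use their dichotomy at a density point to show that paths spend zero length on the curve. We then find short loops which cross the curve finitely many times, and we string them together as in~\cite{gm-local}. Annuli in which SLE$_4$ can be crossed finitely many times also underlie the proof of its conformal removability~\cite{kms}. Two SLE estimates are proved in the appendices.

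\section{Metric space preliminaries}\label{sec-prelim}

\subsection{Basic definitions for metrics}\label{sec-basic-metric}

Let $U\subset\BB C$ be a domain. A metric $D:U\times U\to[0,\infty]$ is \emph{admissible} if it is a length metric, $D$-convergence implies Euclidean convergence, and every $D$-Cauchy sequence with a Euclidean limit in $U$ converges to that limit with respect to $D$. The last condition is local and follows from lower semicontinuity, so LQG metrics are admissible.

For $x\in U$ and small $r$, let $\ac(x,r)$ be the infimum of the $D$-lengths of paths which cross $A(x;r,2r)$. Let $\arnd(x,r)$ be the infimum of the $D$-lengths of loops around $x$ in $A(x;r,2r)$.

Let $K\subset U$ be relatively closed. The \emph{internal metric} on a component $V$ of $U\setminus K$ is the infimum of the $D$-lengths of paths in $V$. Let $\widehat V$ be the completion of $V$ in this metric. The inclusions extend to a map $\pi$ from $\bigsqcup_V\widehat V$ to the completion of $(U,D)$, which is $1$-Lipschitz on each piece. The \emph{natural identification} glues points with the same image under $\pi$. The \emph{quotient distance} $\ol D(y,y')$ is the infimum of the sums of the distances from $x_i$ to $y_i$ over finite sequences $y=x_1,y_1,\dots,x_n,y_n=y'$ such that $x_i,y_i$ lie in the same piece and $\pi(y_i)=\pi(x_{i+1})$.

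\begin{lem}\label{lem-quotient}
If~\eqref{eqn-main} holds for $(U,D,K)$, then $\ol D(y,y')=D(\pi(y),\pi(y'))$ for all $y,y'\in\bigsqcup_V\widehat V$.
\end{lem}
\begin{proof}
The inequality $\ge$ is the triangle inequality. By density, it suffices to prove $\le$ for $y,y'\in U\setminus K$. Take a path of finite length from $y$ to $y'$ which meets $K$ in finitely many points. Each time it reaches one of these points, skip ahead to its last visit there. The resulting path is in $K$ at finitely many times. Between two such times it runs in one component $V$ and has finite length, so it has endpoints in $\widehat V$. These endpoints form a sequence as in the definition of $\ol D$.
\end{proof}

\subsection{Regular metrics and regular interfaces}\label{sec-regular}

A \emph{scale} is a pair $(x,r)$ with $r\in2^{\BB Z}$ and $B_{10r}(x)\subset U$. Its annulus is $\BB A(x,r)=\ol{A(x;3r,4r)}$.

\begin{defn}
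Let $\theta\in(0,1)$. A family $\mcl G$ of scales is \emph{$\theta$-hereditary} if there is an $L$ such that
\[
\#\{1\le l\le n:(y,2^{-l}r)\in\mcl G\}\ge\theta n\qquad\text{for all }(x,r)\in\mcl G,\ y\in\BB A(x,r),\ n\ge L.
\]
It has \emph{density $\theta$ at $x$} if $\liminf_{n\to\infty} n^{-1}\#\{1\le l\le n:(x,2^{-l})\in\mcl G\}\ge\theta$.
\end{defn}

\begin{defn}
A family $\mcl G$ of scales is \emph{$D$-uniform} if there are constants $(M_l)_{l\ge2}$ such that each $(x,r)\in\mcl G$ satisfies $0<\ac(x,r)<\infty$ and
\begin{equation}\label{eqn-uniform}
\ac(w,2^{-l}r)\ge M_l^{-1}\ac(x,r),\qquad \arnd(w,2^{-l}r)\le M_l\ac(x,r)
\end{equation}
whenever $l\ge2$ and $2r\le|w-x|\le5r$. An admissible metric $D$ is \emph{regular} if for every $x\in U$ and \emph{every} $\theta<1$ there is a $D$-uniform, $\theta$-hereditary family with density $\theta$ at $x$.
\end{defn}

An \emph{interface} in $U$ is a relatively closed set $K$ with no compact component, together with a partition of $U\setminus K$ into two open sets, which we call the two \emph{colors}. For a chordal curve the colors are its left and right sides.

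\begin{defn}
A family $\mcl H$ of scales is \emph{$K$-uniform} if the following hold for all $(x,r)\in\mcl H$, with constants which do not depend on $(x,r)$.
\begin{enumerate}
\item[(K1)] For each $\rho\in(0,1)$ there is a $\delta\in(0,\rho)$ such that, for $y\in K\cap\BB A(x,r)$, the disk $B_{\rho r}(y)$ contains a point of each color at distance at least $\delta r$ from $K$.
\item[(K2)] There is a $\rho_0\in(0,1/10)$, and for each $\delta\in(0,1)$ a $\delta'\in(0,1)$, with the following property. For $y\in\BB A(x,r)$, any two points of the same color in $B_{\rho_0r}(y)$ at distance at least $\delta r$ from $K$ are joined by a path in $B_{r/10}(y)$ at distance at least $\delta'r$ from $K$.
\item[(K3)] There is an $a\in(0,1)$, and for each $l_0$ there are $\delta\in(0,1)$ and $l_1$, with the following property. Each path in $\BB A(x,r)$ which joins the two boundary circles and stays within distance $\delta r$ of $K$ makes four crossings of $A(w;2^{-l}r,2^{-(1-a)l}r)$ for some $w\in\BB A(x,r)$ and some integer $l\in[l_0,l_1]$.
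\end{enumerate}
An interface $K$ is \emph{regular} if for every $x\in K$ there is, for \emph{some} $\theta>0$, a $K$-uniform, $\theta$-hereditary family with density $\theta$ at $x$.
\end{defn}

Both kinds of regularity are local. Indeed, if $V$ is open, then the scales of a hereditary family with $B_{10r}(x)\subset V$ again form a hereditary family. We also note that if two simple chordal curves coincide in a disk, then their colorings agree in that disk up to exchanging the colors, since both change color exactly across the curve. Conditions (K1)--(K3) are not affected by such an exchange.

We will obtain hereditary families from the following construction. Fix $\theta$ and $L$. Suppose we have events $E^0(z,r)$ indexed by $r\in2^{\BB Z}$ and points $z$ with dyadic rational coordinates. Let
\[
\Lambda_n(z,r)=(z+2^{-n-4}r\BB Z^2)\cap\ol{A(z;5r/2,9r/2)},\qquad\text{so that}\quad\#\Lambda_n(z,r)\le C4^n.
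\]
Let $E^{k+1}(z,r)$ be the event that $E^0(z,r)$ occurs and
\begin{equation}\label{eqn-recursion}
\#\{4\le l\le n:E^k(w,2^{-l}r)\text{ occurs}\}\ge\theta n\qquad\text{for all }n\ge L,\ w\in\Lambda_n(z,r).
\end{equation}
These events decrease in $k$. Their intersection $E^\infty(z,r)$ implies~\eqref{eqn-recursion} with $k=\infty$, because each of the finite sets in~\eqref{eqn-recursion} is eventually constant in $k$. If $|x-z|\le r/10$, then each $y\in\BB A(x,r)$ is within distance $2^{-n}r/10$ of $\Lambda_n(z,r)$. Hence the family of scales
\begin{equation}\label{eqn-family}
\{(x,r):E^\infty(z,r)\text{ occurs for some $z$ with }|x-z|\le r/10\}
\end{equation}
is $\theta$-hereditary.

\subsection{The LQG metric is regular}

\begin{proof}[Proof of Theorem~\ref{thm-split}(a)]
Regularity is local, and it is preserved when lengths are changed by a locally bounded factor. By properties II and III, we may therefore assume that $h$ is a whole-plane GFF.

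Fix $\theta<1$. We use the near-independence of $h$ across annuli~\cite[Lemma 3.1]{gm-local}, applied to each residue class of $l$ modulo $4$. It gives $p>0$ and $C$ with the following property. If $w,r$ are fixed and each event $E_l$ has probability at least $1-p$ and is determined by the restriction of $h$ to $A(w;2^{-l-1}r,7\cdot2^{-l}r)$ modulo additive constant, then
\begin{equation}\label{eqn-gff-iterate}
\BB P[\text{fewer than $\theta n$ of $E_4,\dots,E_n$ occur}]\le C8^{-n}.
\end{equation}

Let $E^0(z,r)$ be the event that $0<\ac(x,r)<\infty$ and~\eqref{eqn-uniform} holds for all $x$ with $|x-z|\le r/10$. For each $l$, the distances in~\eqref{eqn-uniform} can be bounded, uniformly in $x$ and $w$, by the distances across and around finitely many deterministic annuli. By V we can thus choose $(M_l)$ so that $\BB P[E^0(z,r)]\ge1-p/2$. By III and IV one choice works for all $(z,r)$.

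Choose $L$ so that $\sum_{n\ge L}\#\Lambda_n\cdot C8^{-n}\le p/2$, and define $E^k$ by~\eqref{eqn-recursion}. By II, III, and induction, $E^k(z,r)$ is determined by $h|_{A(z;r/2,7r)}$ modulo additive constant. If all of the events $E^k$ have probability at least $1-p$, then so do the events $E^{k+1}$, by~\eqref{eqn-gff-iterate} and a union bound. Hence $\BB P[E^\infty(z,r)]\ge1-p$.

The family~\eqref{eqn-family} is $D_h$-uniform and $\theta$-hereditary. Apply~\eqref{eqn-gff-iterate} to $E_l=E^\infty(w,2^{-l})$, take a union bound over the points $w\in2^{-n-4}\BB Z^2$ in a bounded set, and use the Borel-Cantelli lemma. This shows that a.s.\ the family has density $\theta$ at every point. Finally, let $\theta\uparrow1$ along a sequence.
\end{proof}

\section{SLE is a regular interface}\label{sec-sle}

Until the last proof of this section, $\eta$ is an ordinary chordal SLE$_\kappa$ in a simply connected domain $\Omega$ whose boundary in the Riemann sphere is locally connected. We write $\Omega_t=\Omega\setminus\eta([0,t])$ and let $(\mcl F_t)$ be the filtration of $\eta$. No constant will depend on $\Omega$ or on the endpoints of $\eta$.

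\subsection{Crossings of concentric annuli}

Let $\ol{B_{r_0}(z)}\subset\Omega$ and $\lambda\in(0,1)$, and let $\mcl C_j=\partial B_{\lambda^jr_0}(z)$ for $j\ge0$. Let $\tau_1$ be the first time that $\eta$ hits $\mcl C_0$. If $\tau_i<\infty$, let $\tau_{i+1}\le\infty$ be the next time that $\eta$ hits one of these circles other than the one containing $\eta(\tau_i)$, and call $\eta|_{[\tau_i,\tau_{i+1}]}$ the $i$th \emph{step}.

\begin{prop}\label{prop-steps}
There is an integer $b=b(\kappa)\ge5$ such that, for $\lambda=2^{-b}$ and each $T\in\BB N$, the probability that $\eta$ has more than $T$ steps is at most $e^{-T}$.
\end{prop}

\begin{proof}
Let $R$ be large and set $u(w)=R^{-1}\log^+(r_0/|w-z|)$. We will take $\lambda=e^{-21R}$, so that $u=21j$ on $\mcl C_j$.

\medskip\noindent\textit{Step 1: the number of forced crossings.}
For a path $P$, let $\mathsf n(P)$ be the largest $j$ for which there are times $s_0<\dots<s_j$ such that the numbers $u(P(s_i))$ are integers and consecutive ones are distinct. Set $\mathsf n(P)=0$ if $u\circ P$ takes no integer value. For a concatenation $PP'$ we have
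\[
\mathsf n(P)+\mathsf n(P')\le\mathsf n(PP')\le\mathsf n(P)+\mathsf n(P')+1.
\]
Let $\ell_t$ be the minimum of $\mathsf n(P)$ over paths $P$ in $\Omega_t$ from $\eta(t)$ to the target of $\eta$. Then $\ell_{\tau_1}=0$, since at time $\tau_1$ we can re-route any such path along the circle $\{u=1/2\}$.

We use the following consequence of the simplicity of $\eta$. If a path leaves a point $\eta(s)$, $0<s\le t$, into $\Omega_t$, then it can be reached from $\eta(t)$ by a path in $\Omega_t$ which follows the time reversal of $\eta|_{[s,t]}$ as closely as we like. To see this, uniformize $\Omega_t$ and run along the boundary interval corresponding to the appropriate side of $\eta([s,t])$.

Define \emph{level times} by starting from $\tau_1$ and waiting each time until $u\circ\eta$ takes an integer value different from its value at the previous level time. From one level time to the next, $\ell$ increases by at most $2$. Indeed, take an optimal path for the earlier time. Follow the new piece of $\eta$ backwards to the last point at which that path meets it, and then continue along the path. The backward part can be chosen to have $\mathsf n\le1$.

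\medskip\noindent\textit{Step 2: the curve usually makes only forced crossings.}
Let $\tau$ be a stopping time which is a level time, and let $k=u(\eta(\tau))$. We claim that, with conditional probability at least $1-C/R$ given $\mcl F_\tau$,
\begin{equation}\label{eqn-key}
\ell_t\le\ell_\tau+3-|u(\eta(t))-k|\quad\text{for all $t>\tau$ such that }|u(\eta(t))-k|\le10.
\end{equation}
Let $f$ map the strip $\BB S=\BB R\times(0,\pi)$ conformally onto $\Omega_\tau$, sending $-\infty$ to $\eta(\tau)$ and $+\infty$ to the target. Let $v$ be $u\circ f$ truncated to the range $[k-11,k+11]$. By conformal invariance, $\int_{\BB S}|\nabla v|^2\le44\pi/R$.

Let $\chi$ be an independent uniform variable in $(0,1)$. For $i\in\BB Z$, let $T_i$ be the first time $t>\tau$ with $\re f^{-1}(\eta(t))=i+\chi$. Let $Z_i$ be the union of $f^{-1}(\eta([T_i,T_{i+1}]))$, the vertical crosscuts of $\BB S$ at $i+\chi$ and $i+1+\chi$, and the horizontal segment which joins them at height $\pi\chi$. By Lemma~\ref{lem-osc}, with conditional probability at least $1-C/R$ the oscillation of $v$ on every $Z_i$ is less than $1$.

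Assume that this is so. Let $t$ be as in~\eqref{eqn-key} and choose $i$ with $t\in[T_i,T_{i+1})$. Then $v=u\circ f$ on $Z_i$. Take an optimal path for time $\tau$ and split it as $P'P''$ at its last point $y$ on the image of the crosscut at $i+1+\chi$. The path $P''$ lies in $\Omega_t$, and
\[
\mathsf n(P')\ge|u(y)-k|-1\ge|u(\eta(t))-k|-2.
\]
The images of the three segments in $Z_i$ contain a path from $\eta(T_i)$ to $y$. This path meets $\eta([0,t])$ only in $\eta([T_i,t])$. Going back along $\eta$ to the last such meeting point, we get a path in $\Omega_t$ from $\eta(t)$ to $y$ on which $u$ oscillates by less than $1$. Therefore $\ell_t\le\mathsf n(P'')+1\le\ell_\tau-\mathsf n(P')+1$, which gives~\eqref{eqn-key}.

\medskip\noindent\textit{Step 3: conclusion.}
Divide the time after $\tau_1$ into trials. A trial which starts at $\tau$ ends at the first level time $t$ with $|u(\eta(t))-u(\eta(\tau))|=10$ or $\ell_t>\ell_\tau+3$. By Step 1, a completed trial increases $\ell$ by at most $5$. Say that it \emph{fails} if it does not decrease $\ell$ by at least $7$. By~\eqref{eqn-key}, the conditional probability that a trial is completed and fails is at most $C/R$.

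Since $\ell$ starts from $0$ and is non-negative, at least half of the first $T$ trials fail if they are all completed. So $T$ trials are completed with probability at most $2^T(C/R)^{T/2}$. Choose $R$ so that this is at most $e^{-T}$ and $e^{-21R}=2^{-b}$ with $b\ge5$ an integer. During one trial $u\circ\eta$ oscillates by at most $20$, so each step except the last contains the end of a trial in its interior.
\end{proof}

\subsection{The local structure of boundedly many steps}

Fix $\lambda=2^{-b}$ as in Proposition~\ref{prop-steps}. Choose $M\in\BB N$, $N$, and $p>0$ so that
\begin{equation}\label{eqn-constants}
e^{-M}\le\lambda^3,\qquad N=10M,\qquad 2^Mp^{1/10}\le\lambda^3.
\end{equation}
View SLE$_\kappa$ from $0$ to $\infty$ in $\BB H$ as a random continuous map from $[0,\infty]$ to the Riemann sphere. By inner regularity, for each $j\ge1$ there is a uniformly compact set $\mcl S_j$ of curves which has probability at least $1-2^{-j-2}p$. We can require that each curve in $\mcl S_j$ is simple, lies in $\BB H$ apart from its endpoints $0$ and $\infty$, and satisfies the conclusion of Lemma~\ref{lem-four}.

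For such a curve $\zeta$, let $g^-_\zeta$ and $g^+_\zeta$ map $\ol{\BB D}$ conformally onto the closures of the left and right components of $\BB H\setminus\zeta$, sending three fixed boundary points to $0,\infty$, and $-1$ (resp.\ $1$). By Rad\'o's theorem~\cite[Theorem 2.11]{pom}, these maps depend continuously on $\zeta$ in the uniform spherical metric. Hence
\begin{equation}\label{eqn-equi}
\text{the maps $g^\pm_\zeta$, $\zeta\in\mcl S_j$, are equicontinuous, and so are their inverses.}
\end{equation}

Let $\BB B=A(0;1,6)$ and let $w_1,w_2,\dots$ enumerate its rational points. A \emph{configuration} is a set $K=K^n$ with $n\le N$, built from $K^0=\emptyset$ by the following moves. In the $i$th move we are given a domain $\Omega^i$ of the above kind with $\Omega^i\cap\BB B=\BB B\setminus K^{i-1}$, a simple chord $\eta^i$ of $\Omega^i$, and an initial segment $\sigma^i$ of $\eta^i$ (possibly all of it). We set $K^i=K^{i-1}\cup(\sigma^i\cap\BB B)$. We require that $\eta^i$ starts in $\ol{B_{16}(0)}$, that the endpoints of $\eta^i$ and $\sigma^i$ are outside $\ol{\BB B}$, and that
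\begin{equation}\label{eqn-move}
\phi^{i,j}(\eta^i)\in\mcl S_j\quad\text{(up to parameterization) for each $j$ with }w_j\in\Omega^i.
\end{equation}
Here $\phi^{i,j}:\Omega^i\to\BB H$ is the conformal map which sends the initial and terminal points of $\eta^i$ to $0$ and $\infty$ and satisfies $|\phi^{i,j}(w_j)|=1$.

The next lemma says that the segments in a configuration stay uniformly apart.

\begin{lem}\label{lem-model}
There is an $m\in\BB N$ such that the following holds for each configuration $K$ and each $y$ with $2\le|y|\le5$. Either $K\cap B_{1/m}(y)=\emptyset$, or there are $i$ and $j\le m$ with $w_j\in\Omega^i$ such that
\[
B_{1/m}(y)\subset\Omega^i,\qquad K\cap B_{1/m}(y)=\eta^i\cap B_{1/m}(y),
\]
and the numbers $\im\phi^{i,j}(y)$, $|\phi^{i,j}(y)|$, and $|(\phi^{i,j})'(y)|$ lie in $[1/m,m]$.
\end{lem}

\begin{proof}
Suppose that the statement fails with $m=n$ for a configuration $K_n$ and a point $y_n$. We pass to subsequences freely. We may assume that $y_n\to y$, that the number of moves is constant, and that $\dist(y,\sigma_n^i)$ converges for each $i$. Some limit is zero, since otherwise the first alternative would hold for large $n$. Let $i$ be the first index with limit zero.

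\medskip\noindent\textit{Step 1: the first segment near $y$.}
There is a disk $V\subset\BB B$ around $y$ which is contained in $\Omega^i_n$ for large $n$. Fix $w_j\in V$ and write $\phi_n=\phi_n^{i,j}$. We may assume that $\zeta_n=\phi_n(\eta_n^i)$ converges to some $\zeta\in\mcl S_j$ and that $\phi_n\to\phi$ locally uniformly on $V$. Then $\phi(y)\in\zeta$.

If $\im\phi_n(w_j)\to0$, then $\phi\equiv\pm1$, which is impossible because $\pm1\notin\zeta$. Since $\dist(w_j,\partial\Omega_n^i)\le22$, the Koebe theorem now bounds $|\phi_n'(w_j)|$ from below. So $\phi$ is a univalent map into $\BB H$.

Write $\phi(y)=\zeta(t)$, and let $\zeta_n([0,t_n])$ be the image of $\sigma_n^i$. As $\zeta$ is simple, $\zeta_n$ is close to $\phi(y)$ only at times close to $t$. One of these times is at most $t_n$, while $\zeta_n(t_n)\notin\phi_n(V)$. Thus $\liminf t_n>t$. After shrinking $V$, we have $K_n^i\cap V=\eta_n^i\cap V$ for large $n$.

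\medskip\noindent\textit{Step 2: later segments stay away from $y$.}
Let $i'>i$, and suppose that $K_n^{i'-1}$ agrees with $\eta_n^i$ in a fixed neighborhood of $y$. We show that $\eta_n^{i'}$ avoids a fixed neighborhood of $y$.

Let $e^\pm\in\partial\BB D$ be the preimage of $\phi(y)$ under $g_\zeta^\pm$, and let $H_\rho^\pm=\BB D\cap B_\rho(e^\pm)$. For small $\rho$ and large $n$, the map $\psi_n^\pm=\phi_n^{-1}\circ g^\pm_{\zeta_n}$ sends $H_\rho^\pm$ into $\Omega_n^{i'}\cap V$. It sends the arc $\partial\BB D\cap B_\rho(e^\pm)$ into $\partial\Omega_n^{i'}\cap V$. These maps converge to $\psi^\pm=\phi^{-1}\circ g^\pm_\zeta$.

Fix a sign, choose $w_{j'}\in\psi^\pm(H_\rho^\pm)$, and let $G_n=\phi_n^{i',j'}\circ\psi_n^\pm$. On the arc, $G_n$ has real boundary values. They differ from $0$ and $\infty$, because the endpoints of $\eta_n^{i'}$ are outside $\ol{\BB B}$. By reflection, $G_n$ extends to a univalent function without zeros on a fixed domain containing $H^\pm_\rho\cup\{e^\pm\}$. Moreover, $|G_n|=1$ at points which converge to a point of $H_\rho^\pm$. By the Koebe distortion theorem and Hurwitz's theorem, a subsequence of $(G_n)$ converges locally uniformly to a function $G$ without zeros. In particular $G(e^\pm)\in\BB R\setminus\{0\}$.

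The curves of the compact set $\mcl S_{j'}$ stay at a uniformly positive distance from $G(e^\pm)$. By~\eqref{eqn-move}, there is a $\rho'>0$ such that $\eta_n^{i'}$ avoids $\psi_n^\pm(H^\pm_{\rho'})$ for large $n$. By~\eqref{eqn-equi}, these two sets together with $K_n^{i'-1}$ cover a fixed neighborhood of $y$. Since $\eta_n^{i'}$ also avoids $K_n^{i'-1}$, the claim follows.

By induction on $i'$, the set $K_n$ agrees with $\eta_n^i$ in a fixed neighborhood of $y$. So the second alternative holds for large $n$, a contradiction.
\end{proof}

\begin{lem}\label{lem-K}
The constants in (K1)--(K3) can be chosen, depending only on $\kappa$, so that the following is true. If $r^{-1}(\eta-z)\cap\BB B$ is a configuration, then $\eta$ satisfies (K1)--(K3) at $(x,r)$ for all $x$ with $|x-z|\le r/10$.
\end{lem}

\begin{proof}
Let $\mcl S=\mcl S_1\cup\dots\cup\mcl S_m$. By Lemma~\ref{lem-model} and the Koebe theorem, in a disk of fixed radius around any relevant point a configuration is either empty or the conformal preimage of a curve $\zeta\in\mcl S$. The conformal map is bi-Lipschitz with a fixed constant and takes values in a fixed compact set $H\subset\BB H$. So it suffices to check the corresponding statements in $H$, uniformly over $\zeta\in\mcl S$.

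For (K1), write a point of $\zeta$ as $g_\zeta^\pm(e^\pm)$. By~\eqref{eqn-equi}, the points $g_\zeta^\pm((1-s)e^\pm)$ have the required properties for a small fixed $s$.

For (K2), join the preimages of the two points in $\BB D$ by a line segment. By~\eqref{eqn-equi}, the image of this segment has small diameter if $\rho_0$ is small. By~\eqref{eqn-equi} and the convexity of $\BB D$, its distance from $\zeta$ is bounded below in terms of $\delta$.

For (K3), let $a_0$ be the exponent in Lemma~\ref{lem-four} and fix $c,\ep_0>0$. We claim that there is a $\delta>0$ such that each path in $H$ of diameter at least $c$ which stays within distance $\delta$ of some $\zeta\in\mcl S$ makes four crossings of an annulus $A(w;2\ep,\ep^{1-a_0}/2)$ with $\ep\in[\delta,\ep_0]$.

If not, take counterexamples $P_n,\zeta_n$ with $\delta=1/n$ and $\zeta_n\to\zeta\in\mcl S$. The paths $P_n$ are eventually in any neighborhood of a fixed compact subarc of $\zeta$. Extend $\zeta^{-1}$ from this subarc to a continuous map $\vartheta$ from $\BB C$ to its time interval. Then $|P_n-\zeta\circ\vartheta\circ P_n|\to0$ uniformly. Along a subsequence, the ranges of $\vartheta\circ P_n$ therefore contain a common non-degenerate interval $I$.

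By Lemma~\ref{lem-four}, there are times $t_1<\dots<t_5$ in $I$ which give four crossings of some $A(w;\ep,\ep^{1-a_0})$ by $\zeta$, with $\ep\le\ep_0$. By the intermediate value theorem, $\vartheta\circ P_n$ takes these five values in increasing or decreasing order. For large $n$ this gives four crossings of $A(w;2\ep,\ep^{1-a_0}/2)$ by $P_n$, which proves the claim.

To get (K3) with $a=a_0/2$, apply the claim, with $\ep_0$ small, to the image of a short subpath which starts on the middle circle of $\BB A(x,r)$.
\end{proof}

\subsection{Hereditary good scales}

Let $E^0(z,r)$ be the event that $\eta$ satisfies (K1)--(K3), with the constants of Lemma~\ref{lem-K}, at $(x,r)$ for all $x$ with $|x-z|\le r/10$. Let $\theta=1/(3b)$ and define $E^k(z,r)$ by~\eqref{eqn-recursion}, with $L\ge6$ to be chosen. By induction, $E^k(z,r)$ depends only on $\eta\cap B_{10r}(z)$, and it occurs if this set is empty.

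\begin{prop}\label{prop-scales}
There is a choice of $L=L(\kappa)$ for which the following is true. Let $z$ have dyadic rational coordinates, let $r_0\in2^{\BB Z}$ satisfy $\ol{B_{r_0}(z)}\subset\Omega$, and let $n\in\BB N$. For each $k\in\{0,1,\dots,\infty\}$,
\begin{equation}\label{eqn-sle-iterate}
\BB P\bigl[\#\{0\le j<n:E^k(z,\lambda^jr_0/16)\text{ occurs}\}<n/2\bigr]\le2\lambda^{3n}.
\end{equation}
\end{prop}

\begin{proof}
It suffices to treat finite $k$. We prove~\eqref{eqn-sle-iterate} for $k+1$, assuming it for $k$ in all domains. The case $k=0$ is the same argument with condition (ii) below omitted.

Consider the steps of $\eta$ for the circles $\mcl C_j$. If $r=\lambda^jr_0/16$, then the closure of $z+r\BB B$ lies strictly between $\mcl C_j$ and $\mcl C_{j+1}$. Only steps which start on one of these two circles can meet it. We say that such steps \emph{belong} to $r$. Each step belongs to at most two radii.

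\medskip\noindent\textit{Step 1: good steps.}
On $\{\tau_i<\infty\}$, let $G_i$ be the event that the chord $\eta|_{[\tau_i,\infty]}$ of $\Omega_{\tau_i}$ has the following properties for each $r$ to which the $i$th step belongs.
\begin{enumerate}
\item[(i)] After applying $w\mapsto(w-z)/r$, it satisfies~\eqref{eqn-move}.
\item[(ii)] For each $\rho\in\{1/2,1/4,\dots\}$, each $n'\ge n(\rho)$, and each $w\in\Lambda_{n'}(z,r)$ with $\ol{B_{\rho r}(w)}\subset\Omega_{\tau_i}$, the event $E^k(w,2^{-l}r)$ occurs for this chord for at least $\theta n'$ integers $l\in[\log_2(16/\rho),n']$.
\end{enumerate}
We choose $n(\rho)$ as follows. Given $\mcl F_{\tau_i}$, the chord is an SLE$_\kappa$ in $\Omega_{\tau_i}$. Apply~\eqref{eqn-sle-iterate} with $(w,\rho r)$ in place of $(z,r_0)$. Since $\theta<1/(2b)$, the condition in (ii) fails for given $\rho,n',w$ with conditional probability at most $C(\rho)8^{-n'}$. As $\#\Lambda_{n'}\le C4^{n'}$, we can choose the numbers $n(\rho)$ so that (ii) fails for a given $r$ with conditional probability at most $p/4$. \emph{This choice does not depend on $k$ or $L$.} Condition (i) also fails for a given $r$ with conditional probability at most $p/4$. So $\BB P[G_i\,|\,\mcl F_{\tau_i}]\ge1-p$.

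Call the $i$th step \emph{bad} if $\BB P[G_i\,|\,\mcl F_{\tau_{i+1}}]=0$, and \emph{good} otherwise. This is decided by time $\tau_{i+1}$, and the conditional probability given $\mcl F_{\tau_i}$ that the step is bad is at most $p$. Almost surely, a good step is an initial segment of some simple chord of $\Omega_{\tau_i}$ which satisfies (i) and (ii).

\medskip\noindent\textit{Step 2: counting.}
By Proposition~\ref{prop-steps} and~\eqref{eqn-constants}, outside an event of probability $e^{-Mn}+2^{Mn}p^{n/10}\le2\lambda^{3n}$ there are at most $Mn$ steps, of which at most $n/10$ are bad. In this case, at most $n/5$ radii have more than $N$ steps belonging to them, and at most $n/5$ radii have a bad step belonging to them.

\medskip\noindent\textit{Step 3: the remaining radii.}
Suppose that at most $N$ steps belong to $r$ and that all of them are good. With the chords from Step 1, the set $r^{-1}(\eta-z)\cap\BB B$ is a configuration. By Lemma~\ref{lem-K}, $E^0(z,r)$ occurs.

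Let $m$ be as in Lemma~\ref{lem-model} and fix $\rho\in2^{\BB Z}$ with $\rho<1/m$. Choose $L\ge n(\rho)\vee6$ so that $(1-\theta)L\ge\log_2(16/\rho)$. This choice does not depend on $k$. Let $n'\ge L$ and $w\in\Lambda_{n'}(z,r)$.

If $\eta$ misses $B_{r/m}(w)$, then $E^k(w,2^{-l}r)$ occurs for all $l\ge\log_2(16/\rho)$. Otherwise, by Lemma~\ref{lem-model}, this disk lies in the domain of one of our chords, and $\eta$ coincides with that chord in the disk. The events in (ii) depend only on the chord inside the disk, so they occur for $\eta$ as well. In both cases~\eqref{eqn-recursion} holds, and hence $E^{k+1}(z,r)$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-split}(b)]
First let $\eta$ be an ordinary SLE$_\kappa$ in $\Omega$. The family~\eqref{eqn-family} is $\theta$-hereditary and satisfies (K1)--(K3). Given a compact subset of $\Omega$, fix a small $r_0$. Apply~\eqref{eqn-sle-iterate} with $k=\infty$ to the $O(\lambda^{-2n})$ points of $2^{-8}\lambda^nr_0\BB Z^2$ near that set. By the Borel-Cantelli lemma, a.s.\ the family has density $\theta$ at every point of $\Omega$. So $\eta\cap\Omega$ is a.s.\ regular.

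Now let $\eta$ be an SLE$_\kappa(\rho^L;\rho^R)$ in $\BB H$. Then $\eta\cap\BB H$ is an interface. For rational $q>0$ and $j\in\BB N$, let $\sigma_{q,j}$ be the minimum of $q+1$ and the first time $t\ge q$ at which the driving function is within $1/j$ of the image of a force point. Condition on $\eta|_{[0,q]}$. By the Girsanov theorem, the law of $\eta|_{[q,\sigma_{q,j}]}$ is absolutely continuous with respect to that of an initial segment of an ordinary SLE$_\kappa$ in the unbounded component of $\BB H\setminus\eta([0,q])$. So a.s.\ it is an initial segment of a simple chord which is a regular interface in that domain.

Each time $t$ with $\eta(t)\in\BB H$ lies in one of the intervals $(q,\sigma_{q,j})$. Since $\eta$ and the corresponding chord are both simple, they coincide near $\eta(t)$. The result follows because regularity is local.
\end{proof}

\section{Metric gluing}\label{sec-gluing}

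In this section $D$ is a regular metric on $U$ and $K$ is a regular interface in $U$. Lengths are $D$-lengths. Everything is deterministic until the last proof.

\subsection{Paths made of loops}

Let $P$ be a path. A time interval $(s,t)$ is \emph{enclosed} by a closed curve $\Gamma$ if $P(s),P(t)\in\Gamma$ and $P((s,t))$ lies in a bounded component of $\BB C\setminus\Gamma$.

\begin{lem}\label{lem-overlap}
If $(s_1,t_1)$ and $(s_2,t_2)$ are enclosed by $\Gamma_1$ and $\Gamma_2$ and $s_1<s_2<t_1<t_2$, then $\Gamma_1\cap\Gamma_2\neq\emptyset$.
\end{lem}
\begin{proof}
Suppose that the curves are disjoint. By considering $P(s_2)$ and $P(t_1)$, we see that each lies in a bounded complementary component of the other. A point of maximal modulus in $\Gamma_1\cup\Gamma_2$ shows that this is impossible.
\end{proof}

\begin{lem}\label{lem-trace}
Let $P$ be a Euclidean closed curve and let $F$ be a finite, possibly empty, set of times. Suppose that the remaining times are divided in a locally finite way into compact intervals $I_i$ with $P(I_i)\subset B_{\rho_i}(w_i)$. Assume that the disks $\ol{B_{2\rho_i}(w_i)}$ lie in $U\setminus P(F)$, that none of them contains $P$, and that $\rho_i\to0$ if there are infinitely many. If $S>\sum_i\arnd(w_i,\rho_i)$, then $P$ is homotopic in $P(F)\cup\bigcup_iB_{2\rho_i}(w_i)$ to a closed curve of length at most $S$.
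\end{lem}
\begin{proof}
Choose loops $\Gamma_i$ around $w_i$ in $A(w_i;\rho_i,2\rho_i)$ of finite total length at most $S$. Each $I_i$ lies in an interval $J_i$ which is enclosed by $\Gamma_i$. The intervals $J_i$ form a locally finite cover of the complement of $F$. Indeed, they reach towards $F$ as $i\to\infty$, the diameters of the sets $P(J_i)$ tend to $0$, and $P$ is in $P(F)$ only at the times of $F$.

Pass to a minimal subcover, and number its intervals in order on each component of the complement of $F$ (cyclically if $F=\emptyset$). By Lemma~\ref{lem-overlap}, we can pick $q_i\in\Gamma_i\cap\Gamma_{i+1}$. Also pick times $s_i\in J_i\cap J_{i+1}$, in increasing order. On $[s_{i-1},s_i]\subset J_i$, replace $P$ by an arc of $\Gamma_i$ from $q_{i-1}$ to $q_i$.

On this interval both curves lie in the disk $B_{2\rho_i}(w_i)$, so we can use the linear homotopy. The homotopy is continuous at the times of $F$ because $\rho_i\to0$. By admissibility, the new curve is $D$-continuous at these times, and its length is at most $S$.
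\end{proof}

Applying the lemma to the circle of radius $9r/2$ and disks of radius $r/8$, we see that each $D$-uniform family $\mcl G$ has a constant $C_0$ such that
\begin{equation}\label{eqn-loop}
\text{for $(x,r)\in\mcl G$ there is a loop around $x$ in $A(x;4r,5r)$ of length at most $C_0\ac(x,r)$.}
\end{equation}

For each point $x_*\in K$, we make the following choices. Take a $K$-uniform, $\theta$-hereditary family $\mcl H$ with density $\theta$ at $x_*$, and let $a$ be its exponent in (K3). Then take a $D$-uniform, $\theta'$-hereditary family $\mcl G$ with density $\theta'$ at $x_*$, where
\begin{equation}\label{eqn-theta}
1-\theta'=\min\{a/2,\theta/2\}.
\end{equation}
The family $\mcl J=\mcl G\cap\mcl H$ is $(\theta/2)$-hereditary, and it contains $(x_*,r)$ for arbitrarily small $r$. The constants in the next two subsections may depend on these families.

\subsection{Paths of finite length do not stay in the interface}

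\begin{prop}\label{prop-null}
If $P$ is a path of finite length parameterized by length, then $P^{-1}(K)$ has measure zero.
\end{prop}

\begin{proof}
By Kirchheim's theorem on metric differentiability~\cite{kirchheim}, almost every time $t$ satisfies
\begin{equation}\label{eqn-diff}
D(P(s),P(s'))=|s-s'|+o(|s-t|+|s'-t|)\qquad\text{as }s,s'\to t.
\end{equation}
If the proposition fails, there is an interior time $t\in P^{-1}(K)$ which satisfies~\eqref{eqn-diff} and is a density point of $P^{-1}(K)$. Take the families associated with $x=P(t)$. Choose $l_0\ge2$ larger than the constant $L$ of $\mcl G$ and such that $al_0/2-3\ge2C_0$. Let $\delta$ and $l_1$ be given by (K3).

Let $(x,r)\in\mcl J$ with $r$ small, and write $d=\ac(x,r)$. Let $J\ni t$ be the interval enclosed by the loop in~\eqref{eqn-loop}. Since $P$ is not constant on any interval, $J$ shrinks to $\{t\}$ as $r\to0$. The images of its endpoints are at $D$-distance at most $C_0d$. By~\eqref{eqn-diff}, $|J|\le2C_0d$ for small $r$.

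Some subpath $P'$ of $P|_J$ lies in $\BB A(x,r)$ and joins its two boundary circles. Suppose that a point $w$ of $P'$ is at distance more than $\delta r$ from $K$. Fix $l\ge2$ with $2^{1-l}\le\delta$. Between $x$ and $w$, the path spends time at least $\ac(w,2^{-l}r)\ge d/M_l$ outside $K$. This is a fixed fraction of $|J|$, which is impossible for small $r$ because $t$ is a density point.

Hence (K3) applies. There are times $t_1<\dots<t_5$ in $J$ which give four crossings of $A(w;2^{-l}r,2^{-(1-a)l}r)$, for some $w\in\BB A(x,r)$ and $l\in[l_0,l_1]$. By heredity and~\eqref{eqn-theta}, at least $al/2-3\ge2C_0$ integers $i\in[(1-a)l+3,l]$ satisfy $(w,2^{-i}r)\in\mcl G$. Among these choose the one for which $d'=\ac(w,2^{-i}r)$ is smallest.

The loop given by~\eqref{eqn-loop} at this scale is hit by $P$ at times $s\in(t_1,t_2)$ and $s'\in(t_4,t_5)$. So $D(P(s),P(s'))\le C_0d'$. During $[t_2,t_3]$, the path crosses all of the disjoint annuli $A(w;2^{-i}r,2^{1-i}r)$ with $(1-a)l+3\le i\le l$. Therefore $s'-s\ge2C_0d'$, and also $s'-s\ge\ac(w,2^{-l}r)\ge d/M_l$. It follows that
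\[
|s-s'|-D(P(s),P(s'))\ge\frac{s'-s}{2}\ge\frac{|J|}{4C_0\max_{l_0\le l\le l_1}M_l}.
\]
As $r\to0$, this contradicts~\eqref{eqn-diff}.
\end{proof}

\subsection{Short loops with finitely many crossings}

\begin{prop}\label{prop-cross}
For each $x_*\in K$ there is a constant $C$ such that, for each $(x,r)$ in the associated family $\mcl J$, there is a loop around $x$ in $\BB A(x,r)$ which meets $K$ in finitely many points and has length at most $C\ac(x,r)$.
\end{prop}

The main task is to find points of $K$ which are at finite distance from both sides. We obtain them as limits of nested scales of $\mcl J$ along which $\ac$ decreases geometrically.

\begin{proof}
Let $\rho_0$ be as in (K2). Fix $\rho=2^{-l_*}\le\rho_0/100$, and let $\delta_0$ be the constant which (K1) gives for $\rho$. Since $K$ has no compact component, it meets each loop around one of its points which lies in a disk contained in $U$.

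\medskip\noindent\textit{Step 1: links away from $K$.}
Let $(x,r)\in\mcl J$ and $y\in\BB A(x,r)$. Consider two points of the same color in $B_{\rho_0r}(y)$ at distance at least $\delta r$ from $K$. Join them by a path as in (K2), and fix $l$ with $2^{-l}\le\delta'/100$. Take a self-avoiding chain of grid squares of side $2^{-l}r/10$ which meet this path and lead from one point to the other.

This gives a polygonal path between the two points with at most $C4^l$ edges. Each edge lies in a disk $B_{2^{-l}r}(w_i)$ whose closed double is contained in $B_{r/5}(y)\setminus K$. We call the polygonal path, with its disks, a \emph{link}. By~\eqref{eqn-uniform}, its \emph{cost} satisfies
\begin{equation}\label{eqn-cost}
\sum_i\arnd(w_i,2^{-l}r)\le C(\delta)\ac(x,r).
\end{equation}

\medskip\noindent\textit{Step 2: passing to a smaller scale.}
We claim that there is an $n$ with the following property. If $(x,r)\in\mcl J$ and $y\in K$ is within distance $r/10$ of $\partial B_{7r/2}(x)$, then there is an $(x',r')\in\mcl J$ with
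\begin{equation}\label{eqn-descent}
x'\in K\cap B_{2\rho r}(y),\qquad2^{-n}r\le r'\le\rho r,\qquad\ac(x',r')\le\tfrac12\ac(x,r).
\end{equation}
By~\eqref{eqn-uniform}, there is a loop around $y$ in $A(y;\rho r,2\rho r)$ of length at most $2M_{l_*}\ac(x,r)$. Let $x'$ be a point of $K$ on this loop. The loop crosses each of the disjoint annuli $A(x';2^{-l}r,2^{1-l}r)$ with $l>l_*$, so
\[
\sum_{l>l_*}\ac(x',2^{-l}r)\le2M_{l_*}\ac(x,r).
\]
At most $4M_{l_*}$ terms of this sum exceed $\frac12\ac(x,r)$. On the other hand, $x'\in\BB A(x,r)$. For large $n$, heredity shows that at least $\theta n/2$ integers $l\le n$ satisfy $(x',2^{-l}r)\in\mcl J$. The claim follows if also $\theta n/2>l_*+4M_{l_*}$.

\medskip\noindent\textit{Step 3: crossing $K$ once.}
Let $(x_0,r_0)=(x,r)$ and $y_0=y$ be as in Step 2. Given $(x_k,r_k)$ and $y_k$, choose $(x_{k+1},r_{k+1})$ by~\eqref{eqn-descent} and choose $y_{k+1}\in K\cap\partial B_{7r_{k+1}/2}(x_{k+1})$. The points $y_k$ converge to a point $y_\infty\in K$.

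By (K1), there are points $p_k^-$ and $p_k^+$ of the two colors in $B_{\rho r_k}(y_k)$, at distance at least $\delta_0r_k$ from $K$. Both $p_k^\pm$ and $p_{k+1}^\pm$ lie in $B_{6\rho r_k}(y_k)$ and are at distance at least $\delta_02^{-n}r_k$ from $K$. By~\eqref{eqn-cost} and~\eqref{eqn-descent}, they are joined by a link of cost at most $C\ac(x_k,r_k)\le C2^{-k}\ac(x,r)$.

All these links, together with $y_\infty$, form a Euclidean path from $p_0^-$ to $p_0^+$ which meets $K$ only at $y_\infty$. Its total cost is at most $C\ac(x,r)$, and its doubled disks lie in $B_{r/4}(y)$.

\medskip\noindent\textit{Step 4: the loop.}
Take a bounded number of points $z_i$ in cyclic order on $\partial B_{7r/2}(x)$, with spacing at most $\rho r$. There is a point $q_i\in B_{2\rho r}(z_i)$ at distance at least $\delta_0r$ from $K$: either $z_i$ works, or we apply (K1) at a point of $K\cap B_{\rho r}(z_i)$.

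If $q_i$ and $q_{i+1}$ have the same color, join them by a link. Otherwise, the segment between them contains a point $y\in K$. Apply Step 3 at $y$, and link each of $q_i$ and $q_{i+1}$ to the point $p_0^\pm$ of its own color. In either case, the path from $q_i$ to $q_{i+1}$ and its doubled disks lie in $B_{r/3}(z_i)\subset\BB A(x,r)$.

We obtain a Euclidean closed curve which winds once around $x$, is in $K$ at a finite set $F$ of times, and has total cost at most $C\ac(x,r)$. The doubled disks avoid $K$, so Lemma~\ref{lem-trace} gives the required loop.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm-split}(c)]
By Proposition~\ref{prop-null} and Lemma~\ref{lem-quotient}, it remains to prove the inequality $\ge$ in~\eqref{eqn-main}. Let $P$ be a path of finite length between two points of $U\setminus K$, parameterized by length, and let $\ep>0$. The set $Z=P^{-1}(K)$ is compact and has measure zero. For each $j\in\BB N$, choose an open set $O_j\supset Z$ of measure at most $\ep2^{-j}/j$.

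For $t\in Z$, let $j(t)\in\BB N$ be an upper bound for the constant in Proposition~\ref{prop-cross} with $x_*=P(t)$. Apply that proposition at a small scale $(P(t),r)\in\mcl J$. We get a loop $\Gamma_t$ which meets $K$ in finitely many points and encloses an interval $J_t$ with $t\in J_t\subset O_{j(t)}$. During $J_t$ the path crosses $A(P(t);r,2r)$, so $\len(\Gamma_t)\le j(t)|J_t|$.

Take a minimal finite subcover of $Z$ by these intervals. Each time lies in at most two of them, so the corresponding loops have total length at most $\sum_j2j|O_j|\le2\ep$. Follow $P$ outside the chosen intervals. Across each maximal run of overlapping intervals, follow arcs of the loops instead, which is possible by Lemma~\ref{lem-overlap}. The new path has the same endpoints, meets $K$ in finitely many points, and has length at most $\len(P)+2\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
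The events in Theorem~\ref{thm-split}(a) and (b) have probability one under any coupling. So assertions 1 and 2 follow from part (c).

For assertion 3, we again combine two statements about the marginal laws. If $\xi<\xi_c$, there is a $\beta>0$ such that a.s.\ the internal $D_h$-distance from $w$ to $w'$ in $B_{2|w-w'|}(w)$ is $O(|w-w'|^\beta)$, locally uniformly in $\BB H$ as $|w-w'|\to0$~\cite[Lemma 3.20]{dfgps}. If $\kappa<4$, the inverse Loewner maps of SLE$_\kappa$ at rational times are a.s.\ H\"older continuous on bounded sets~\cite[Theorem 5.2]{rs}.

By the absolute continuity used in the proof of Theorem~\ref{thm-split}(b), each side of $\eta$ near a point of $\eta\cap\BB H$ is therefore the image of a half-disk under a H\"older continuous conformal map $f$, with the diameter mapped into $\eta$. By the Koebe theorem and the two H\"older bounds, the image of a Whitney square of side $s$ near the center of the half-disk has internal diameter $O(s^c)$, for some $c>0$. Summing along chains of Whitney squares, we find that the internal distance from $f(w)$ to $f(w')$ is $O(|w-w'|^c)$ near the center. So the internal metric extends continuously. The extension is a metric, since it is at least $D_h$.
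\end{proof}

\appendix

\section{Oscillation of a finite-energy function along SLE}

Let $\zeta$ be an SLE$_\kappa$ from $-\infty$ to $+\infty$ in $\BB S=\BB R\times(0,\pi)$, and let $\chi$ be an independent uniform variable in $(0,1)$. For $i\in\BB Z$, let $T_i$ be the first time that $\re\zeta=i+\chi$, and set
\[
Z_i=\zeta([T_i,T_{i+1}])\cup\bigl(\{i+\chi,i+1+\chi\}\times(0,\pi)\bigr)\cup\bigl([i+\chi,i+1+\chi]\times\{\pi\chi\}\bigr).
\]

\begin{lem}\label{lem-osc}
There is a $C=C(\kappa)$ such that each locally Lipschitz function $v$ on $\BB S$ satisfies
\[
\sum_{i\in\BB Z}\BB E\bigl[(\osc_{Z_i}v)^2\bigr]\le C\int_{\BB S}|\nabla v|^2.
\]
\end{lem}

\begin{proof}
Write $\mcl E(Q)=\int_Q|\nabla v|^2$ and $S_j=[j,j+1]\times(0,\pi)$. Let $\mcl Q_{j,n}$ be the subdivision of $S_j$ into $4^n$ congruent rectangles similar to $S_j$. The set $Z_i$ meets $S_j$ only if $j\le i+1$. Taking the geometric mean of the bounds from~\eqref{eqn-upper} and~\eqref{eqn-return}, and using the randomness of $\chi$ for the three segments, we find $c>0$ such that
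\begin{equation}\label{eqn-hit}
\BB P[Z_i\cap Q\neq\emptyset]\le Ce^{-c(i-j)-cn},\qquad Q\in\mcl Q_{j,n},\ j\le i+1.
\end{equation}

By the Poincar\'e inequality, the averages of $v$ over $Q$ and over one of its four children differ by at most $C\mcl E(Q)^{1/2}$. Likewise, the averages over $S_j$ and $S_{j+1}$ differ by at most $C\mcl E(S_j\cup S_{j+1})^{1/2}$.

Given $w\in Z_i\cap S_j$, compare $v(w)$ with the average over $S_{i+1}$. To do so, use the nested rectangles containing $w$ and then $S_j,\dots,S_{i+1}$. All of these meet $Z_i$, since $Z_i$ is connected. Hence
\[
\osc_{Z_i}v\le C\sum_{j\le i+1}\sum_{n\ge0}\Bigl(\sum_{Q\in\mcl Q_{j,n}}\mcl E(Q)\mathbf 1_{\{Z_i\cap Q\neq\emptyset\}}\Bigr)^{1/2}.
\]
By Minkowski's inequality and~\eqref{eqn-hit}, the $L^2$ norm of the left side is at most $C\sum_{j\le i+1}e^{-c(i-j)/2}\mcl E(S_j)^{1/2}$. Now square, sum over $i$, and apply Young's convolution inequality.
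\end{proof}

\section{Four crossings in every segment of SLE}

Miller and Qian~\cite{mq} proved a statement of the following kind for the whole curve. We need it for every subarc, so we give a proof.

\begin{lem}\label{lem-four}
Let $\zeta$ be an SLE$_\kappa$ from $0$ to $\infty$ in $\BB H$. There is an $a_0=a_0(\kappa)\in(0,1)$ such that the following holds a.s. For each non-degenerate interval $I\subset(0,\infty)$, there are arbitrarily small $\ep>0$ such that $\zeta|_I$ makes four crossings of $A(w;\ep,\ep^{1-a_0})$ for some $w$.
\end{lem}

\begin{proof}
Let $g_t$ be the Loewner maps and let $W$ be the driving function.

\medskip\noindent\textit{Step 1: a polynomial lower bound.}
Almost surely, if $w_0\notin\zeta$ is a rational point close enough to $\zeta(1/2)$, then each nearest point of $\BB R\cup\zeta([0,1])$ to $w_0$ lies in $\zeta((0,1))$. So we can fix $w_0$ and $c_0\in(0,1)$ such that, with positive probability, such a nearest point $x$ satisfies
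\[
\im x\ge10c_0,\qquad|x|\le1/c_0,\qquad|x-\zeta(1)|\ge c_0,\qquad|x-w_0|\ge c_0,\qquad\sin\arg(g_1(w_0)-W_1)\ge c_0.
\]
On this event, let $w$ be the point of the segment $[w_0,x]$ at distance $\delta/2$ from $x$, where $\delta$ is small. Apply Harnack's inequality in $B_{|x-w_0|}(w_0)$ to the positive harmonic functions $\arg(g_1-W_1)$ and $\pi-\arg(g_1-W_1)$. This gives $\sin\arg(g_1(w)-W_1)\ge c\delta$. By~\eqref{eqn-lower} and the Koebe theorem, $\zeta$ returns to $B_\delta(x)$ after time $1$ with conditional probability at least $c\delta^\alpha$.

By time $\delta^{-3}$ the curve has left $B_{\delta^{-3/2}}(0)$. By~\eqref{eqn-return}, it visits $B_{2/c_0}(0)$ at or after this time with probability $O(\delta^{3\alpha/2})$. Let $F_\delta$ be the event that $\zeta|_{[0,\delta^{-3}]}$ makes four crossings of $A(x;\delta,c_0)$ for some point $x$ on this part of the curve with $\im x\ge10c_0$ and $|x|\le1/c_0$. Using the times $t_1=0$, $t_3=1$, and $t_5=\delta^{-3}$, we conclude that $\BB P[F_\delta]\ge c\delta^\alpha$ for small $\delta$.

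\medskip\noindent\textit{Step 2: many independent attempts.}
It suffices to treat a fixed compact interval $I$ with rational endpoints. Divide $I$ into $n=\lceil\delta^{-\alpha-1}\rceil$ equal parts. For each part, map out the past and rescale so that the part has duration $\delta^{-3}$. This gives $n$ independent copies of $\zeta|_{[0,\delta^{-3}]}$. By the Borel-Cantelli lemma, a.s.\ for all small $\delta\in2^{\BB Z}$ the event $F_\delta$ occurs for one of them.

This copy is sent back to $\zeta$ by $f(w)=g_t^{-1}(W_t+sw)$, where $t\in I$ and $s^2=|I|\delta^3/n$. The reverse Loewner equation gives the standard bound $|(g_t^{-1})'(w)|\ge\im w/\sqrt{(\im w)^2+4t}$. So $d=|f'(x)|\ge cs^2\ge\delta^{\alpha+5}$ for small $\delta$. By the Koebe theorem, $d$ is also at most a constant times the diameter of $\zeta(I)$.

Again by the Koebe theorem, $\zeta|_I$ makes four crossings of $A(f(x);2d\delta,c_0d/4)$. The inner radius $\ep=2d\delta$ tends to zero with $\delta$ and is at least $\delta^{\alpha+6}$. The ratio of the two radii is $c_0/(8\delta)$. The lemma follows with $a_0=1/(\alpha+7)$.
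\end{proof}

\begin{thebibliography}{99}

\bibitem{beffara} V. Beffara. The dimension of the SLE curves. \emph{Ann. Probab.} 36 (2008).

\bibitem{ccd} J. T. Chayes, L. Chayes, and R. Durrett. Connectivity properties of Mandelbrot's percolation process. \emph{Probab. Theory Related Fields} 77 (1988).

\bibitem{dddf} J. Ding, J. Dub\'edat, A. Dunlap, and H. Falconet. Tightness of Liouville first passage percolation for $\gamma\in(0,2)$. \emph{Publ. Math. IH\'ES} 132 (2020).

\bibitem{dg-tight} J. Ding and E. Gwynne. Tightness of supercritical Liouville first passage percolation. \emph{J. Eur. Math. Soc.} 25 (2023).

\bibitem{dg-unique} J. Ding and E. Gwynne. Uniqueness of the critical and supercritical Liouville quantum gravity metrics. \emph{Proc. Lond. Math. Soc.} 126 (2023). arXiv:2110.00177.

\bibitem{dfgps} J. Dub\'edat, H. Falconet, E. Gwynne, J. Pfeffer, and X. Sun. Weak LQG metrics and Liouville first passage percolation. \emph{Probab. Theory Related Fields} 178 (2020). arXiv:1905.00380.

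\bibitem{wedges} B. Duplantier, J. Miller, and S. Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427 (2021).

\bibitem{fl} L. S. Field and G. F. Lawler. Escape probability and transience for SLE. \emph{Electron. J. Probab.} 20 (2015). arXiv:1407.3314.

\bibitem{gm-gluing} E. Gwynne and J. Miller. Metric gluing of Brownian and $\sqrt{8/3}$-Liouville quantum gravity surfaces. \emph{Ann. Probab.} 47 (2019). arXiv:1608.00955.

\bibitem{gm-local} E. Gwynne and J. Miller. Local metrics of the Gaussian free field. \emph{Ann. Inst. Fourier} 70 (2020). arXiv:1905.00379.

\bibitem{gm-unique} E. Gwynne and J. Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.} 223 (2021). arXiv:1905.00383.

\bibitem{hm} L. Hughes and J. Miller. Equivalence of metric gluing and conformal welding in $\gamma$-Liouville quantum gravity for $\gamma\in(0,2)$. arXiv:2212.00589.

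\bibitem{kms} K. Kavvadias, J. Miller, and L. Schoug. Conformal removability of SLE$_4$. arXiv:2209.10532.

\bibitem{ks} A. Kemppainen and S. Smirnov. Random curves, scaling limits and Loewner evolutions. \emph{Ann. Probab.} 45 (2017).

\bibitem{kirchheim} B. Kirchheim. Rectifiable metric spaces: local structure and regularity of the Hausdorff measure. \emph{Proc. Amer. Math. Soc.} 121 (1994).

\bibitem{lz} H. Liu and Z. Zhuang. Schramm-Loewner evolution contains a topological Sierpi\'nski carpet when $\kappa$ is close to 8. Preprint (2025).

\bibitem{mq} J. Miller and W. Qian. The geodesics in Liouville quantum gravity are not Schramm-Loewner evolutions. \emph{Probab. Theory Related Fields} 177 (2020). arXiv:1812.03913.

\bibitem{ig1} J. Miller and S. Sheffield. Imaginary geometry I: interacting SLEs. \emph{Probab. Theory Related Fields} 164 (2016).

\bibitem{pfeffer} J. Pfeffer. Weak Liouville quantum gravity metrics with matter central charge $\mathbf c\in(-\infty,25)$. arXiv:2104.04020.

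\bibitem{pom} Ch. Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem{rz} M. A. Rezaei and D. Zhan. Higher moments of the natural parameterization for SLE curves. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).

\bibitem{rs} S. Rohde and O. Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161 (2005).

\bibitem{ss} O. Schramm and S. Sheffield. A contour line of the continuum Gaussian free field. \emph{Probab. Theory Related Fields} 157 (2013).

\bibitem{zipper} S. Sheffield. Conformal weldings of random surfaces: SLE and the quantum gravity zipper. \emph{Ann. Probab.} 44 (2016).

\bibitem{wang-wu} M. Wang and H. Wu. Level lines of Gaussian free field I: zero-boundary GFF. \emph{Stochastic Process. Appl.} 127 (2017).

\bibitem{werness} B. M. Werness. Regularity of Schramm-Loewner evolutions, annular crossings, and rough path theory. \emph{Electron. J. Probab.} 17 (2012). arXiv:1107.3524.

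\end{thebibliography}

\end{document}
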